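\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\im}{{\rm i}}
\newcommand{\td}{{\tt d}}
\newcommand{\tC}{{\tt C}}
\newcommand{\tk}{{\tt k}}
\newcommand{\fke}{\mathfrak e}
\newcommand{\vf}{\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
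\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{{\bf A direct construction of the stable eigenvalues of perturbed
anharmonic oscillators in dimension two}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bambusi, Langella and Rouveyrol on
pseudo-differential perturbations of the rotation invariant anharmonic
oscillator in the plane: to a density one subset of the Bohr--Sommerfeld
lattice there correspond eigenvalues with a complete asymptotic expansion.
No normal form is used. For each nonresonant lattice point we write one
quasimode, as an integral of Gaussians over a Lagrangian torus. The torus and
the amplitude are found together, by a contraction argument for a single
scalar equation on $\T^2$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the large eigenvalues of the operator
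\begin{equation}\label{H}
H:=H_0+V\ ,\qquad H_0:=-\frac12\Delta+U(x)\ ,\qquad
U(x):=\frac{\|x\|^{2\ell}}{2\ell}\ ,\quad x\in\R^2\ ,
\end{equation}
where $\ell\geq2$ is an integer and $V$ is a self-adjoint pseudo-differential
operator of lower order than $H_0$.

Away from the circular orbits, the Bohr--Sommerfeld rule labels the
eigenvalues $\tilde h_0(a)$ of $H_0$ by the points $a$ of a translate of
$\Z^2$ \cite{Cha86}. Bambusi, Langella and Rouveyrol \cite{BLR} proved that,
for a set of labels of density one, $H$ has an eigenvalue which differs from
$\tilde h_0(a)$ by an asymptotic series of symbols in $a$. Their proof extends
the method of \cite{BLM} (see also \cite{PS10}) and conjugates $H$ to a quantum
normal form. Bambusi and Langella later developed an abstract version of the
normal form, based on quantum actions \cite{BL22}, and obtained a stability
result for the eigenvalues of globally integrable quantum systems \cite{BL24}.

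Here we prove the theorem of \cite{BLR}, for the same perturbations and a
larger range of the parameters, without conjugating $H$. To exhibit one
eigenvalue, one approximate eigenfunction is enough, and we write it down
directly. This simplifies the proof in four ways.
\begin{itemize}
\item[(1)] The unknown is a function on $\T^2$ instead of an operator. Thus we
need no Egorov theorem, no composition or functional calculus in exotic
classes, and no Fourier expansion of symbols on phase space.
\item[(2)] The operator $H$ is only applied to Gaussians. This takes Taylor's
formula and integration by parts, and caustics play no role.
\item[(3)] The action angle variables come from an explicit formula, in which
zero angular momentum is not a singularity.
\item[(4)] The nondegeneracy of the frequencies follows by comparing two values
of the apsidal angle, and the resonant points are counted in thin sectors.
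\end{itemize}
Apart from textbook facts, we quote two results. One is the relative
boundedness of $V$, which is needed to define $H$. The other is Charbonnel's
theorem on $H_0$, which defines the lattice and the function $\tilde h_0$
appearing in the statement; we use it only to recognize these two objects at
the end of the proof.

Several of our tools are classical. Quasimodes attached to invariant tori go
back to Lazutkin and Colin de Verdi\`ere \cite{Laz93,CdV77}; see also
\cite{Pop00} and, for perturbations of the size of a power of $\hbar$, Roy
\cite{Roy07}. Writing quasimodes as integrals of coherent states is an idea of
Karasev \cite{Kar92} and of Paul and Uribe \cite{PU93}, and the expansion of an
operator on a coherent state is standard \cite{CR12}. Smooth cutoffs of the
small divisors are used as in \cite{PS10,BLM,BLR}. The two values of the
apsidal angle are familiar from the proof of Bertrand's theorem \cite{Arn89},
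and Lemma \ref{sublevel} is an elementary case of an estimate of R\"ussmann
\cite{Rus01}. What we add is the reduction of the whole problem to one fixed
point equation, whose solution is automatically a symbol in the label $a$.

\section{Main result}

\subsection{Symbols}

Put
$$
\td:=\frac{2\ell}{\ell+1}\ ,\qquad M:=\td-1=\frac{\ell-1}{\ell+1}\ ,\qquad
\tk_0(x,\xi):=(1+\|x\|^{2\ell}+\|\xi\|^2)^{1/\td}\ .
$$
We use the classes of \cite{HR82,BLR}.

\begin{definition}
$S^m_{HR}$ is the space of the $v\in C^\infty(\R^4)$ such that, for all
$\alpha,\beta$,
\begin{equation}\label{HR}
|\partial_\xi^\alpha\partial_x^\beta v|\leq C_{\alpha,\beta}\,
\tk_0^{\,m-\frac{|\beta|+\ell|\alpha|}{\ell+1}}\ .
\end{equation}
$S^{m,\varsigma}_C$ is the space of the $f\in C^\infty(\R^2)$ such that
$|\partial^\alpha_a f|\leq C_\alpha\langle a\rangle^{m-\varsigma|\alpha|}$ for
all $\alpha$. Given $f_j\in S_C^{m-j\rho,\varsigma}$, the notation
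$f\sim\sum_jf_j$ means that
$|f-\sum_{j\leq N}f_j|\leq C_N\langle a\rangle^{m-(N+1)\rho}$ for every $N$.
\end{definition}

Let $V=\Op^w(v)$ be the Weyl quantization of a real $v\in S^m_{HR}$, with
$m<\td$. Then $VH_0^{-m/\td}$ is bounded \cite{HR82}, so $V$ is $H_0$-bounded
with relative bound zero. Hence $H$ is self-adjoint on the domain of $H_0$ and
has discrete spectrum.

We write $A\lesssim B$ for $A\leq CB$, and $B_R$ for the disc of radius $R$
centered at $0\in\R^2$. The rotation by the angle $\theta$, acting on $x$ or on
$(x,\xi)$, is denoted by $\cR_\theta$.

\subsection{The integrable case}

The classical Hamiltonian $h_0=\frac12\|\xi\|^2+U(x)$ conserves the angular
momentum $L=x_1\xi_2-x_2\xi_1$. The noncircular orbits have energy and angular
momentum in
$$
\cE:=\{(E,L)\ :\ E>0\,,\ |L|<(\td E)^{1/\td}\}\ .
$$
As in \cite{BLR}, the actions are
\begin{equation}\label{actions}
a_1:=a_r+\max\{0,-L\}\ ,\quad a_2:=L\ ,\quad
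a_r:=\frac1\pi\int_0^\infty\Big(2E-\frac{L^2}{r^2}-\frac{r^{2\ell}}{\ell}\Big)_+^{1/2}dr\ .
\end{equation}
By Lemma \ref{aa} below, they map $\cE$ onto the open sector
$\Pi^\circ:=\{a_1>\max\{0,-a_2\}\}$. {\bf We fix a nonempty open cone $\cC$}
with $\overline\cC\setminus\{0\}\subset\Pi^\circ$.

The operator $A_2:=\Op^w(L)$ commutes with $H_0$. Let $\Lambda$ be the image,
under the map \eqref{actions}, of the joint eigenvalues $(E,L)\in\cE$ of $H_0$
and $A_2$.

\begin{theorem}[Charbonnel \cite{Cha86}]\label{cha}
There is $\kappa\in\R^2$ and, for each cone $\cC$ as above, a constant $C_0$
with the following properties. Every sufficiently large point of
$\Lambda\cap\cC$ lies within distance $C_0/\|a\|$ of some $a\in\Z^2+\kappa$.
For every sufficiently large
$$
a\in\tC:=(\Z^2+\kappa)\cap\cC\ ,
$$
exactly one point of $\Lambda$ lies within this distance of $a$.
\end{theorem}

The energy of this point is the Bohr--Sommerfeld eigenvalue $\tilde h_0(a)$ of
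$H_0$. These are the objects of Theorems 2.6 and 2.7 of \cite{BLR}. There the
result is phrased with the Weyl quantization of $a_1$ in place of
$a_1(H_0,A_2)$; the two differ by an operator of order $-1$ \cite{Cha83}, which
only affects $C_0$.

\subsection{Main result}

\begin{theorem}\label{main}
Let $V=\Op^w(v)$, with $v\in S^m_{HR}$ real and $\fke:=\td-m>0$. There is an
integer $\mu_0\geq1$, depending only on $\ell$ and $\cC$, with the following
property. Let
\begin{equation}\label{param}
0<\sigma<\frac12\min\{\fke,1\}\ ,\qquad 0<\epsilon<\frac{\sigma}{2\mu_0}\ ,
\qquad\rho>0\ ,\qquad\varsigma:=1-\sigma\ .
\end{equation}
Then there are real symbols $\tilde z_j\in S_C^{m-j\rho,\varsigma}$, $j\geq0$,
and a set $\Omega\subset\tC$ such that
\begin{enumerate}
\item as $R\to\infty$,
\begin{equation}\label{density}
1-\frac{\sharp(\Omega\cap B_R)}{\sharp(\tC\cap B_R)}
=\cO\big(R^{-\frac{\sigma}{\mu_0}+2\epsilon}\big)\ ;
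\end{equation}
\item for each $a\in\Omega$ there is an eigenvalue $\lambda_a$ of $H$ with
\begin{equation}\label{asym}
\lambda_a\sim\tilde h_0(a)+\sum_{j\geq0}\tilde z_j(a)\ .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of \cite{BLR} (Theorem 2.8 there) is the case
$\sigma=M-\delta$, $\rho=\min\{\fke-3\sigma,2-7\sigma\}$. Indeed its hypothesis
on $\delta$ reads $0<\sigma<\min\{\frac1{\ell+1},\frac\fke3,\frac27\}$, which
implies \eqref{param}. We can allow any $\rho$ simply because the terms of an
asymptotic series can be regrouped.
\end{remark}

\section{Scheme of the proof}

Throughout the paper
$$
\hbar:=\frac1{\|a\|}\ ,\qquad u:=\hbar a\ .
$$
A dilation turns $\hbar^\td H$ into a semiclassical operator with symbol
$h_0+\cO(\hbar^\fke)$. If $\fke<1$ the perturbation is much larger than
$\hbar$, so the torus carrying the quasimode has to be deformed. In action
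angle variables, we take it to be the graph of $u+\nabla s(\vf)$, and we
multiply the unperturbed amplitude by $e^{r(\vf)}$. Both $s$ and $r$ are real.

In terms of $w:=s-\im\hbar r$, the eigenvalue equation takes the form
\begin{equation}\label{scheme}
h_0(u)+\omega\cdot\nabla w+\cN(w)=\text{constant in }\vf\ ,
\end{equation}
where $\omega$ is the unperturbed frequency. To leading order, the real part of
\eqref{scheme} is the Hamilton--Jacobi equation and its imaginary part is the
transport equation.

Once the small divisors are cut off, inverting $\omega\cdot\nabla$ costs a
factor $\hbar^{-\sigma}$, while $\cN$ gains a factor $\hbar^\eta$ on
differences, with $\eta>\sigma$. So the equation with cutoff can be solved by
iteration for all large $a$ in a sector, and the solution is a symbol in $a$.
We restrict $a$ to the nonresonant lattice points only at the end.

\section{Properties of $h_0$}

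From now on $\nabla$ and $\operatorname{div}$, without a subscript, refer to
the variable $\vf\in\T^2=(\R/2\pi\Z)^2$. The gradient and the Hessian of $U$
are denoted by $U'$ and $U''$.

\begin{lemma}\label{aa}
The map \eqref{actions} is an analytic diffeomorphism of $\cE$ onto
$\Pi^\circ$. The energy $E=h_0(a)$ is homogeneous of degree $\td$; we put
$\omega(a):=\partial_ah_0(a)$. There is a smooth map
$\zeta^0:\Pi^\circ\times\T^2\to\R^4\setminus\{0\}$, whose value at $(a,\vf)$ has
energy $h_0(a)$ and angular momentum $a_2$, and the following holds.
\begin{itemize}
\item[(1)] Each $\zeta^0(a,\cdot)$ is an embedding, and the pull-back of
$\xi\cdot dx$ by $\zeta^0$ differs from $a\cdot d\vf$ by an exact form.
\item[(2)] The curves $t\mapsto\zeta^0(a,\vf+t\omega(a))$ solve Hamilton's
equations for $h_0$, and
$\zeta^0(a,\vf_1,\vf_2+\theta)=\cR_\theta\zeta^0(a,\vf)$.
\item[(3)] $\omega_1>0$, and $\omega_2/\omega_1$ is a nonconstant analytic
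function of the polar angle of $a$.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app.aa}. {\bf We fix a closed sector $\cV$} such
that $\cV\setminus\{0\}\subset\Pi^\circ$ and whose interior contains
$\overline\cC\setminus\{0\}$. In what follows $a\in\cV$ is large, so that $u$
varies in a compact arc, and $\omega$ stands for $\omega(u)$.

\section{Integrals of Gaussians over a torus}\label{sec.gauss}

\subsection{Rescaling}

Let $\Op_\hbar(p):=\Op^w(p(x,\hbar\xi))$. The dilation
$x\mapsto\hbar^{-1/(\ell+1)}x$ makes $\hbar^\td H$ unitarily equivalent to
$\Op_\hbar(p)$, where
$$
p:=h_0+v_\hbar\ ,\qquad
v_\hbar(x,\xi):=\hbar^\td\,v\big(\hbar^{-\frac1{\ell+1}}x,\hbar^{-\frac\ell{\ell+1}}\xi\big)\ .
$$
On compact subsets of $\R^4\setminus\{0\}$, \eqref{HR} gives
\begin{equation}\label{vh}
|\partial_a^\alpha\partial_{x,\xi}^\gamma v_\hbar|\lesssim\hbar^{\fke+|\alpha|}\ .
\end{equation}
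For the derivatives in $a$, note that applying $\hbar\partial_\hbar$ amounts to
replacing $v$ by
$\td v-\frac1{\ell+1}(x\cdot\partial_x+\ell\xi\cdot\partial_\xi)v$, which is
again in $S^m_{HR}$.

For $\zeta=(q,\xi)\in\R^4$ consider the Gaussian
$$
g_\zeta(x):=\exp\Big(\frac\im\hbar\,\xi\cdot y-\frac{\|y\|^2}{2\hbar}\Big)\ ,
\qquad y:=x-q\ .
$$
We assign the weight $j+|\beta|/2$ to the monomial $\hbar^jy^\beta$.

\begin{lemma}\label{packet}
For each multi-index $\gamma$ one has
$\Op_\hbar\big((\cdot-\zeta)^\gamma/\gamma!\big)g_\zeta=F_\gamma(y,\hbar)g_\zeta$,
where $F_\gamma$ is a polynomial independent of $\zeta$ whose monomials all
have weight $|\gamma|/2$. For every $N\geq1$, uniformly for $\zeta$ in compact
subsets of $\R^4\setminus\{0\}$,
\begin{equation}\label{taylor}
\Big\|\Op_\hbar(p)g_\zeta-\sum_{|\gamma|<2N}\partial^\gamma p(\zeta)F_\gamma\,g_\zeta\Big\|_{L^2}
\lesssim\hbar^N\ .
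\end{equation}
\end{lemma}

This is Taylor's formula; the remainder is estimated in Appendix
\ref{app.packet}.

\subsection{The ansatz}

Let $s,r$ be real functions in a bounded subset of $C^\infty(\T^2)$, with $s$
sufficiently small in $C^2$. The estimates of this section are uniform in
$s,r$ and $u$. Consider the torus
$$
\zeta(\vf)=(q(\vf),\xi(\vf)):=\zeta^0(u+\nabla s(\vf),\vf)\ .
$$
It is $C^1$-close to an embedded one, so
\begin{equation}\label{embed}
\|\zeta(\vf)-\zeta(\vf')\|\gtrsim\dist(\vf,\vf')\ .
\end{equation}
By Lemma \ref{aa}(1) there is $S:\R^2\to\R$ with
$$
dS=\xi\cdot dq\ ,\qquad S(0)=0\ ,\qquad
S(\vf+2\pi k)=S(\vf)+2\pi u\cdot k\quad(k\in\Z^2)\ .
$$
Define the $2\times2$ matrices
$$
Q:=\frac{\partial q}{\partial\vf}\ ,\qquad P:=\frac{\partial\xi}{\partial\vf}\ ,
\qquad Z:=P-\im Q\ .
$$
Since $\xi\cdot dq$ is closed, $Q^TP=P^TQ$. Hence $Z^*Z=P^TP+Q^TQ$, and
$Z^{-1}$ is bounded by \eqref{embed}.

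Let $Z^0$ be the matrix $Z$ for $s=0$, and let $J(u,\vf)$, $\vf\in\R^2$, be a
smooth square root of $\det Z^0$. By Lemma \ref{aa}(2), $J$ does not depend on
$\vf_2$. It is either periodic or antiperiodic in $\vf_1$, and the alternative
does not depend on $u$. Accordingly we put $\kappa_*:=(0,0)$ or
$\kappa_*:=(\frac12,0)$, and
$$
\Gamma:=\Z^2+\kappa_*\ ,\qquad b:=Je^r\ .
$$
For $a\in\Gamma$, the function $e^{\im S/\hbar}b$ is periodic. So the integral
\begin{equation}\label{I}
\cI(f):=\int_{\T^2}f\,e^{\im S/\hbar}g_{\zeta(\vf)}\,d\vf
=\int_{\T^2}f\,e^{\im\Phi/\hbar}\,d\vf\ ,\qquad
\Phi:=S+\xi\cdot y+\frac\im2\|y\|^2\ ,
\end{equation}
defines a Schwartz function of $x$ whenever $f$ is a polynomial in $y$ whose
coefficients are $b$ times smooth periodic functions. If $f$ does not contain
$y$, then $\|\cI(f)\|_{L^2}\lesssim\sup|f|$. Our quasimode will be $\cI(b)$.

\begin{lemma}\label{lower}
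For large $a\in\Gamma\cap\cV$ one has $\|\cI(b)\|_{L^2}\gtrsim\hbar^{3/2}$.
\end{lemma}

\begin{proof}
Computing the Gaussian integral in $x$, we find
$$
\int_{\R^2}\cI(b)\,\overline{g_{\zeta(0)}}\,dx
=\pi\hbar\int_{[-\pi,\pi]^2}b(\vf)\,e^{\im\Psi(\vf)/\hbar}\,
e^{-\|\zeta(\vf)-\zeta(0)\|^2/4\hbar}\,d\vf\ ,
$$
where $\Psi(\vf):=S(\vf)-\frac12(\xi(\vf)+\xi(0))\cdot(q(\vf)-q(0))$. This is
the error of the trapezoidal rule for $\int\xi\cdot dq$, so
$\Psi=\cO(\|\vf\|^3)$. By \eqref{embed}, replacing $be^{\im\Psi/\hbar}$ by
$b(0)$ changes the last integral by $\cO(\hbar^{3/2})$, and the resulting
integral has modulus $\gtrsim\hbar$. Since
$\|g_{\zeta(0)}\|_{L^2}=\sqrt{\pi\hbar}$, the Cauchy--Schwarz inequality gives
the claim.
\end{proof}

\subsection{The operator induced on the torus}

\begin{proposition}\label{induced}
There are differential operators $D_j$ on $\T^2$, of order at most $j$, such
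that for $a\in\Gamma\cap\cV$ and every $N\geq1$
\begin{equation}\label{intertwine}
\Big\|\Op_\hbar(p)\,\cI(b)-\cI\Big(p(\zeta)b+\sum_{1\leq j<N}\hbar^jD_jb\Big)\Big\|_{L^2}
\lesssim\hbar^N\ .
\end{equation}
Their coefficients are universal polynomials in the entries of $Z^{-1}$, the
derivatives of $\zeta$ and the quantities $\partial^\gamma p(\zeta)$, linear in
the latter. In particular they are defined for all large $a\in\cV$. Moreover,
if $v=0$:
\begin{itemize}
\item[(1)] for $s=0$ one has $D_1b=-\im(\omega\cdot\nabla r)\,b$;
\item[(2)] if $s$ is independent of $\vf_2$, so are the coefficients of all the
$D_j$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{packet}, $\Op_\hbar(p)\cI(b)=\cI(Fb)+\cO(\hbar^N)$ in $L^2$, where
$F:=\sum_{|\gamma|<2N}\partial^\gamma p(\zeta)F_\gamma$. It remains to eliminate
$y$.

From $dS=\xi\cdot dq$ we get $\nabla\Phi=Z^Ty$. If $f$ is homogeneous of degree
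$n\geq1$ in $y$, then
$nf=y\cdot\nabla_yf=\nabla\Phi\cdot Z^{-1}\nabla_yf$. Integrating by parts on
$\T^2$,
\begin{equation}\label{rule}
\cI(f)=\frac{\im\hbar}{n}\,\cI\big(\operatorname{div}(Z^{-1}\nabla_yf)\big)\ ,
\end{equation}
where the divergence is taken at fixed $x$, so that
$\partial y/\partial\vf=-Q$. This rule lowers the degree in $y$ by one or two,
and it brings one factor $\hbar$ and at most one derivative of $b$. In
particular it never lowers the weight.

Apply \eqref{rule} to each homogeneous part of $Fb$, and repeat until no $y$ is
left. We define $D_jb$ as the coefficient of $\hbar^j$ in the result. Only the
terms with $|\gamma|\leq2j$ contribute to it, so it does not depend on $N>j$,
and the coefficient of $\hbar^0$ is $p(\zeta)b$. The finitely many terms with
$j\geq N$ contribute $\cO(\hbar^N)$. This proves \eqref{intertwine} and the
description of the coefficients.

Now let $v=0$ and $N>\ell$. Then Taylor's formula is exact, and applying
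$-\frac{\hbar^2}2\Delta+U$ to $g_\zeta$ gives
\begin{equation}\label{F}
F=\frac12(\xi+\im y)\cdot(\xi+\im y)+\hbar+U(q+y)\ .
\end{equation}
Both \eqref{F} and the rule \eqref{rule} are unchanged when $q,\xi,y$ and $Z$
are multiplied by the same constant rotation. If $s$ is independent of $\vf_2$,
a shift of $\vf_2$ rotates $q,\xi$ and $Z$ in this way. This proves (2).

Finally let $s=0$, and put $K:=U''(q)-{\bf 1}$. Hamilton's equations read
$Q\omega=\xi$, $P\omega=-U'(q)$, that is
\begin{equation}\label{ham}
Z\omega=-U'(q)-\im\xi\ .
\end{equation}
Therefore $F=h_0(u)-Z\omega\cdot y+\hbar+\frac12y\cdot Ky$, up to terms of
weight at least $3/2$, and \eqref{rule} yields
$$
D_1b=-\im\omega\cdot\nabla b+\Big(1-\frac\im2\tr(Z^{-1}KQ)\Big)b\ .
$$
Differentiating \eqref{ham} in $\vf$ we obtain
$(\omega\cdot\nabla)Z=-U''Q-\im P=-KQ-\im Z$. Hence
$$
\frac{\omega\cdot\nabla J}{J}=\frac12\tr\big(Z^{-1}(\omega\cdot\nabla)Z\big)
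=-\frac12\tr(Z^{-1}KQ)-\im\ .
$$
Thus $D_1J=0$, and (1) follows.
\end{proof}

\section{The fixed point lemma}

\subsection{A class of symbols}

We now let $s$ and $r$ depend on $a$.

\begin{definition}
$\cA^\nu$ is the space of the smooth functions $f(a,\vf)$, defined for
$\vf\in\T^2$ and all sufficiently large $a\in\cV$, such that for all
$\alpha,\beta$
$$
|\partial_a^\alpha\partial_\vf^\beta f|\leq C_{\alpha,\beta}\,\hbar^{\nu+\varsigma|\alpha|}\ .
$$
We identify two functions whose difference is in
$\cA^\infty:=\bigcap_\nu\cA^\nu$. The mean of $f$ over $\T^2$ is denoted by
$\langle f\rangle$.
\end{definition}

Clearly $\cA^\nu\cA^{\nu'}\subset\cA^{\nu+\nu'}$,
$\nabla\cA^\nu\subset\cA^\nu$, $\hbar^\nu\in\cA^\nu$ and $u\in\cA^0$. Fix an even
real function $\chi\in C^\infty(\R)$, supported in $[-1,1]$ and equal to $1$
near $0$.

\begin{remark}\label{borel}
If $f_{n+1}-f_n\in\cA^{\nu_n}$ with $\nu_n\uparrow\infty$, there is an $f$,
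called the limit of $f_n$, such that $f-f_n\in\cA^{\nu_n}$ for all $n$. This is
Borel's lemma: one takes $f=f_0+\sum_n(1-\chi(\|a\|/R_n))(f_{n+1}-f_n)$, with
$R_n$ growing fast enough. Infinite sums are understood in this sense.
\end{remark}

\begin{remark}\label{chain}
Let $\cF(a,\vf,X)$ be smooth, with $X$ in a convex open set, and suppose that
$|\partial_a^\alpha\partial_{\vf,X}^\beta\cF|\lesssim\hbar^{\nu'+|\alpha|}$
locally uniformly in $X$. Let $f,f'\in\cA^0$ take values in a compact part of
that set. By the chain rule and the fundamental theorem of calculus,
$$
\cF(a,\vf,f)\in\cA^{\nu'}\ ,\qquad
f-f'\in\cA^\nu\ \Longrightarrow\ \cF(a,\vf,f)-\cF(a,\vf,f')\in\cA^{\nu'+\nu}\ .
$$
\end{remark}

\begin{definition}\label{nonres}
The point $a$ is nonresonant if $|\omega\cdot k|\geq\hbar^\sigma$ for all
$k\in\Z^2$ with $0<\|k\|\leq\hbar^{-\epsilon}$.
\end{definition}

\begin{lemma}\label{G}
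There is a linear operator $G$ which maps $\cA^\nu$ to $\cA^{\nu-\sigma}$ for
every $\nu$, preserves reality and independence of $\vf_2$, and satisfies
\begin{equation}\label{homol}
\omega\cdot\nabla Gf=f-\langle f\rangle+\cO(\hbar^\infty)
\end{equation}
uniformly for $\vf\in\T^2$ and nonresonant $a$.
\end{lemma}

\begin{proof}
Put $\tilde\chi(t):=(1-\chi(t))/(\im t)$, $t_k:=\hbar^{-\sigma}\omega\cdot k$ and
$$
Gf:=\hbar^{-\sigma}\sum_{k\neq0}\tilde\chi(t_k)\hat f_k(a)e^{\im k\cdot\vf}\ ,
$$
where $\hat f_k$ are the Fourier coefficients of $f$ in $\vf$. The function
$\tilde\chi$ and its derivatives are bounded, and
$\tilde\chi(-t)=\overline{\tilde\chi(t)}$. For $\alpha\neq0$ we have
$|\partial_a^\alpha t_k|\lesssim\|k\|\hbar^{|\alpha|-\sigma}\leq\|k\|\hbar^{\varsigma|\alpha|}$,
so that
$|\partial_a^\alpha\tilde\chi(t_k)|\lesssim\|k\|^{|\alpha|}\hbar^{\varsigma|\alpha|}$.
Since
$|\partial_a^\alpha\hat f_k|\lesssim\|k\|^{-n}\hbar^{\nu+\varsigma|\alpha|}$ for
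every $n$, we get $Gf\in\cA^{\nu-\sigma}$.

The error in \eqref{homol} is $-\sum_{k\neq0}\chi(t_k)\hat f_ke^{\im k\cdot\vf}$.
For nonresonant $a$, only the terms with $\|k\|>\hbar^{-\epsilon}$ are present,
and their sum is $\cO(\hbar^\infty)$.
\end{proof}

\subsection{The contraction}

Put $\eta:=\min\{\fke,1\}-\sigma$. By \eqref{param},
\begin{equation}\label{eta}
\sigma<\eta\ ,\qquad\eta+\sigma\leq\fke\ ,\qquad\eta+\sigma\leq1\ .
\end{equation}
Let
$$
\cB:=\{w=s-\im\hbar r\ :\ s\in\cA^\eta\,,\ r\in\cA^0\,,\ s,r\text{ real}\}\ .
$$
For $w\in\cB$ and large $a$, the functions $s,r$ fulfill the requirements of
Section \ref{sec.gauss}. We define $\cN(w)$ by
\begin{equation}\label{N}
p(\zeta)+\sum_{j\geq1}\hbar^j\frac{D_jb}{b}=h_0(u)+\omega\cdot\nabla w+\cN(w)\ ,
\end{equation}
and we write $\cN_0$ for the map obtained when $v=0$, keeping the same $\eta$.

\begin{lemma}\label{contr}
Let $w,w'\in\cB$. Then
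\begin{itemize}
\item[(1)] $\cN(w)\in\cA^{\eta+\sigma}$ and
$\operatorname{Im}\cN(w)\in\cA^{1+\eta}$;
\item[(2)] if $w-w'\in\cA^\nu$, then $\cN(w)-\cN(w')\in\cA^{\nu+\eta}$;
\item[(3)] $\cN(w)-\cN_0(w)\in\cA^\fke$ and $\cN_0(0)\in\cA^2$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition \ref{induced} and \eqref{vh}, each $D_jb/b$ is a function as in
Remark \ref{chain}, with $\nu'=0$, where $X$ collects finitely many
$\vf$-derivatives of $s$ and $r$. For its part coming from $v$, and for
$v_\hbar(\zeta)$, one can take $\nu'=\fke$. This gives the first claim in (3).

Since $D_1$ has order one, we can write
$$
\frac{D_1b}b=-\im\omega\cdot\nabla r+Y\cdot\nabla r+c\ ,
$$
where $Y$ and $c$ depend on $s$ but not on $r$. By Proposition
\ref{induced}(1) they vanish when $s=0$ and $v=0$. Hence $Y,c\in\cA^\eta$. We
obtain
$$
\cN(w)=\big[h_0(u+\nabla s)-h_0(u)-\omega\cdot\nabla s\big]+v_\hbar(\zeta)
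+\hbar\,(Y\cdot\nabla r+c)+\sum_{j\geq2}\hbar^j\frac{D_jb}b\ .
$$
The four terms belong to $\cA^{2\eta}$, $\cA^\fke$, $\cA^{1+\eta}$ and $\cA^2$,
and the first two are real. With \eqref{eta}, this proves (1). For $v=0$ and
$w=0$ only the last term is left, which completes (3).

In (2) we have $s-s'\in\cA^\nu$ and $r-r'\in\cA^{\nu-1}$. The difference of the
first terms is
$$
\int_0^1\big[\omega\big(u+t\nabla s+(1-t)\nabla s'\big)-\omega(u)\big]dt\cdot\nabla(s-s')\in\cA^{\eta+\nu}\ .
$$
That of the third terms is
$$
\hbar\,Y\cdot\nabla(r-r')+\hbar\big((Y-Y')\cdot\nabla r'+c-c'\big)\in\cA^{\eta+\nu}+\cA^{1+\nu}\ .
$$
By Remark \ref{chain}, the differences of the second and of the fourth terms
are in $\cA^{\fke+\nu}$ and in $\cA^{2+(\nu-1)}$. All these spaces are contained
in $\cA^{\nu+\eta}$.
\end{proof}

Consider the iteration
\begin{equation}\label{iter}
w_0:=0\ ,\qquad w_{n+1}:=-G\cN(w_n)\ ,
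\end{equation}
and let $w^0_n$ be the corresponding sequence for $v=0$.

\begin{lemma}[Fixed point]\label{fixed}
The sequences $w_n$ and $w_n^0$ have limits $w,w^0\in\cB$, which solve
$$
w=-G\cN(w)\ ,\qquad w^0=-G\cN_0(w^0)\ .
$$
The function $w^0$ is independent of $\vf_2$, and
\begin{equation}\label{compare}
\cN(w)-\cN_0(w^0)\in\cA^\fke\ ,\qquad\cN_0(w^0)\in\cA^2\ .
\end{equation}
The relations \eqref{compare} also hold with $w_n,w_n^0$ in place of $w,w^0$.
\end{lemma}

\begin{proof}
By Lemmas \ref{G} and \ref{contr}(1), if $w\in\cB$ then $G\cN(w)$ has real part
in $\cA^\eta$ and imaginary part in $\cA^{1+\eta-\sigma}\subset\cA^1$. So
$-G\cN$ maps $\cB$ to itself. By Lemma \ref{contr}(2),
$$
w_{n+1}-w_n\in\cA^{\eta+n(\eta-\sigma)}\ .
$$
Since $\eta>\sigma$, Remark \ref{borel} provides a limit $w$. It lies in $\cB$
because $w-w_n\in\cA^1$ for large $n$, and it is a fixed point by Lemma
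\ref{contr}(2). The same applies to $v=0$. In that case, by Proposition
\ref{induced}(2), all the iterates are independent of $\vf_2$, and so is the
limit given by Remark \ref{borel}.

We prove \eqref{compare} for the iterates by induction. For $n=0$ it is Lemma
\ref{contr}(3). If it holds at step $n$, then
$w_{n+1}-w^0_{n+1}\in\cA^{\fke-\sigma}$ and $w^0_{n+1}\in\cA^{2-\sigma}$. By Lemma
\ref{contr}(2) and (3),
\begin{align*}
\cN(w_{n+1})-\cN_0(w^0_{n+1})
&=(\cN-\cN_0)(w_{n+1})+\cN_0(w_{n+1})-\cN_0(w_{n+1}^0)\\
&\in\cA^\fke+\cA^{\fke-\sigma+\eta}=\cA^\fke\ ,\\
\cN_0(w^0_{n+1})&\in\cN_0(0)+\cA^{2-\sigma+\eta}\subset\cA^2\ .
\end{align*}
Lemma \ref{contr}(2) then allows us to pass to the limit.
\end{proof}

\section{Spectral result}

In this section we prove Theorem \ref{main}, using the count of the resonant
points carried out in Section \ref{sec.count}. Define
$$
e_v(a):=h_0(a)+\hbar^{-\td}\operatorname{Re}\langle\cN(w)\rangle\ ,\qquad
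e_0(a):=h_0(a)+\hbar^{-\td}\operatorname{Re}\langle\cN_0(w^0)\rangle\ .
$$
Let $\Omega$ be the set of the nonresonant $a\in\Gamma\cap\cC$ with
$\|a\|\geq R_0$, where $R_0$ is sufficiently large.

\begin{lemma}\label{quasi}
For $a\in\Omega$, the operator $H$ has an eigenvalue
$\lambda_a=e_v(a)+\cO(\hbar^\infty)$.
\end{lemma}

\begin{proof}
Build $\psi:=\cI(b)$ from the fixed point $w=s-\im\hbar r$. Since $a$ is
nonresonant, \eqref{homol} gives
$\omega\cdot\nabla w+\cN(w)=\langle\cN(w)\rangle+\cO(\hbar^\infty)$. By
\eqref{N}, \eqref{intertwine} and Lemma \ref{lower},
$$
\big\|\big(\Op_\hbar(p)-h_0(u)-\langle\cN(w)\rangle\big)\psi\big\|_{L^2}
=\cO(\hbar^\infty)\,\|\psi\|_{L^2}\ .
$$
As $\Op_\hbar(p)$ is self-adjoint, the estimate remains true when
$\langle\cN(w)\rangle$ is replaced by its real part. By the spectral theorem,
$e_v(a)$ is at distance $\cO(\hbar^\infty)$ from the spectrum of $H$. We take
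for $\lambda_a$ an eigenvalue closest to $e_v(a)$.
\end{proof}

\begin{lemma}\label{label}
One has $\Gamma=\Z^2+\kappa$, and $e_0(a)=\tilde h_0(a)+\cO(\hbar^\infty)$ for
$a\in\Omega$.
\end{lemma}

\begin{proof}
Repeat the previous proof with $v=0$. Now $s$ and $b$ are independent of
$\vf_2$. By Lemma \ref{aa}, $\partial_{\vf_2}S=q_1\xi_2-q_2\xi_1=u_2$, so that
$$
\Phi(\cR_\theta x,\vf_1,\vf_2+\theta)=\Phi(x,\vf)+u_2\theta\ ,\qquad
\psi(\cR_\theta x)=e^{\im a_2\theta}\psi(x)\ .
$$
Thus $A_2\psi=a_2\psi$. Applying the spectral theorem in this eigenspace of
$A_2$, we get a joint eigenvalue $(E,a_2)$ of $H_0$ and $A_2$ with
$E=e_0(a)+\cO(\hbar^\infty)$.

By \eqref{compare}, $\hbar^\td E=h_0(u)+\cO(\hbar^2)$. By homogeneity, the
actions of $(E,a_2)$ are then $a+\cO(\hbar)$. Theorem \ref{cha}, applied to the
interior of $\cV$, shows that they are also equal to $a'+\cO(\hbar)$ for some
$a'\in\Z^2+\kappa$. Now $\Omega$ is infinite by Proposition \ref{count} below,
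and $a-a'\in\Z^2+\kappa_*-\kappa$ tends to zero. It follows that
$\kappa_*-\kappa\in\Z^2$, and that $a'=a$ for large $a$. The uniqueness in
Theorem \ref{cha} gives $E=\tilde h_0(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{label} we have $\Omega\subset\tC$. Since
$\sharp(\tC\cap B_R)\gtrsim R^2$ for large $R$, Proposition \ref{count} gives
\eqref{density}.

Put $z:=e_v-e_0$. By \eqref{compare}, $z\in\cA^{\fke-\td}=\cA^{-m}$, and by
Lemmas \ref{quasi} and \ref{label},
$$
\lambda_a=\tilde h_0(a)+z(a)+\cO(\hbar^\infty)\ ,\qquad a\in\Omega\ .
$$
Let $z^{(n)}\in\cA^{-m}$ be defined like $z$, with $w_n,w^0_n$ in place of
$w,w^0$. By Lemma \ref{contr}(2), $z$ is the limit of $z^{(n)}$. Choose $n_j$
such that $z-z^{(n_j)}\in\cA^{(j+1)\rho-m}$, and set
$$
\tilde z_0:=z^{(n_0)}\ ,\qquad
\tilde z_j:=z^{(n_j)}-z^{(n_{j-1})}\in\cA^{j\rho-m}\quad(j\geq1)\ .
$$
Finally, multiply each $\tilde z_j$ by a cutoff in $S_C^{0,1}$ which is
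supported in the interior of its domain and equals $1$ at all large points of
$\cC$. Then $\tilde z_j\in S_C^{m-j\rho,\varsigma}$, and \eqref{asym} holds.
\end{proof}

\section{Cardinality estimates}\label{sec.count}

\begin{lemma}\label{sublevel}
Let $f$ be a nonconstant real analytic function on an open interval, and let
$I$ be a compact subinterval. There are an integer $\mu_0\geq1$ and $C>0$ such
that, for all $c\in\R$ and $\gamma>0$, the set $\{t\in I:|f(t)-c|\leq\gamma\}$
is covered by at most $C$ intervals of length $C\gamma^{1/\mu_0}$.
\end{lemma}

\begin{proof}
Let $\mu_0-1$ be the highest order of a zero of $f'$ in $I$, with $\mu_0=1$ if
there is no zero. Cut $I$ into finitely many intervals, on each of which $f$ is
monotone and $|f'(t)|\gtrsim|t-t_0|^{\mu_0-1}$, with $t_0$ one of the end
points. Integrating, we get $|f(t)-f(t')|\gtrsim|t-t'|^{\mu_0}$ on each of
them.
\end{proof}

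By Lemma \ref{aa}(3), this applies to $\omega_2/\omega_1$ as a function of the
polar angle of $a\in\cV$. {\bf This defines the number $\mu_0$ of Theorem
\ref{main}.}

\begin{proposition}\label{count}
The number of resonant points in $\Gamma\cap\cC\cap B_R$ is
$\cO(R^{2-\frac\sigma{\mu_0}+2\epsilon})$.
\end{proposition}

\begin{proof}
Let $a$ be resonant, with $R/2<\|a\|\leq R$ and $R$ large. Then
$|\omega\cdot k|\lesssim R^{-\sigma}$ for some $k$ with
$0<\|k\|\leq R^\epsilon$. Since $\omega_1(u)$ is bounded away from zero, we have
$k_2\neq0$ and
$$
\Big|\frac{\omega_2}{\omega_1}+\frac{k_1}{k_2}\Big|\lesssim R^{-\sigma}\ .
$$
By Lemma \ref{sublevel}, $a$ belongs to one of $\cO(R^{2\epsilon})$ sectors of
opening $\cO(R^{-\sigma/\mu_0})$. Each of them contains
$\cO(R^{2-\sigma/\mu_0}+R)=\cO(R^{2-\sigma/\mu_0})$ points of $\Gamma\cap B_R$.
Summing over the dyadic shells we get the claim.
\end{proof}

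\appendix

\section{Proof of Lemma \ref{aa}}\label{app.aa}

\emph{The return map.} Let $\phi^t$ be the flow of $h_0$. Along an orbit with
$(E,L)\in\cE$, the function $\tau:=\|x\|^2$ satisfies
$$
\dot\tau^2=4f(\tau)\ ,\qquad\ddot\tau=2f'(\tau)\ ,\qquad
f(\tau):=2E\tau-\frac{\tau^{\ell+1}}\ell-L^2\ .
$$
On $[0,\infty)$ the function $f$ is strictly concave. Its maximum is attained
at $\tau_c:=(\td E)^{1/\ell}$ and equals $\tau_c^{\ell+1}-L^2>0$. So $f$ has two
simple zeros $0\leq\tau_-<\tau_+$, and $\tau$ oscillates between them with some
period $T$. By the implicit function theorem, $\tau_+$ and $T$ are analytic on
all of $\cE$, including the line $L=0$.

Let $\zeta_+(E,L)$ be the point with $x=(\sqrt{\tau_+},0)$ and
$\xi=(0,L/\sqrt{\tau_+})$. At time $T$ its orbit has again $\|x\|^2=\tau_+$ and
$x\cdot\xi=0$. Hence
$$
\phi^T\zeta_+=\cR_\Theta\zeta_+\ ,
$$
where $\Theta$ is analytic on the simply connected set $\cE$. For $L=0$ the
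orbit crosses the origin, and we can normalize $\Theta(E,0)=\pi$.

For $L\neq0$, let $\Theta_*:=\int_0^TL\tau^{-1}dt$ be the polar angle swept in
the time $T$. Then $\Theta-\Theta_*\in2\pi\Z$ depends only on the sign of $L$.
For $L=0$ the coordinate $x_1$ has exactly one zero in $[0,T]$, which is simple
and interior. The same then holds for small $L$, and forces
$\pi/2<|\Theta_*|<3\pi/2$. Therefore
\begin{equation}\label{Theta}
\Theta=\Theta_*\quad\text{if }L>0\ ,\qquad\Theta=\Theta_*+2\pi\quad\text{if }L<0\ .
\end{equation}

\emph{The actions.} Since $\|\xi\|^2=(\frac d{dt}\|x\|)^2+L^2/\tau$, formulas
\eqref{actions} and \eqref{Theta} give
\begin{equation}\label{a1}
2\pi a_1=\int_0^T\|\xi\|^2dt-L\Theta\ .
\end{equation}
So $a_1$ is analytic on $\cE$. Let $W(E,L,t):=\int_0^t(\|\xi\|^2-E)\,dt'$ be the
Lagrangian action along the orbit of $\zeta_+$. The pull-back of $\xi\cdot dx$
by $\zeta_+$ vanishes. By the first variation formula, its pull-back by the map
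$(E,L,t,\theta)\mapsto\cR_\theta\phi^t\zeta_+$ is therefore
\begin{equation}\label{form}
E\,dt+L\,d\theta+dW\ .
\end{equation}
For $t=T$ and $\theta=-\Theta$ this map reduces to $\zeta_+$, so that
$E\,dT-L\,d\Theta+d(W|_{t=T})=0$. Since \eqref{a1} reads
$2\pi a_1=W|_{t=T}+ET-L\Theta$, we obtain
$$
2\pi\,da_1=T\,dE-\Theta\,dL\ .
$$
In particular $\partial_Ea_1>0$, and at fixed $L$ the integral $a_r$ increases
from $0$ to $\infty$. Thus \eqref{actions} is an analytic diffeomorphism onto
$\Pi^\circ$, and
$$
\omega_1=\frac{2\pi}T\ ,\qquad\omega_2=\frac\Theta T\ .
$$
Rescaling the integral $a_r$ gives $a_1(\lambda^\td E,\lambda L)=\lambda a_1(E,L)$,
so $h_0(a)$ is homogeneous of degree $\td$.

\emph{The angles.} Define
$$
\zeta^0(a,\vf):=\cR_\theta\phi^t\zeta_+\ ,\qquad t:=\frac{T\vf_1}{2\pi}\ ,\qquad
\theta:=\vf_2-\frac{\Theta\vf_1}{2\pi}\ .
$$
This map is $2\pi$-periodic in $\vf_1$ and $\vf_2$, and it satisfies (2). If
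$\cR_\theta\phi^t\zeta_+=\zeta_+$, then $\tau(t)=\tau_+$; so $t=nT$ with
$n\in\Z$, and $\theta+n\Theta\in2\pi\Z$. Hence $\zeta^0(a,\cdot)$ is the orbit
map of a free action of $\T^2$, and thus an embedding.

We have $t\,dE+\theta\,dL=\vf\cdot da$, so \eqref{form} differs from
$a\cdot d\vf$ by a closed form. Its periods vanish: the integral of
$\xi\cdot dx$ is $2\pi a_1$ along the first cycle, by \eqref{a1}, and $2\pi L$
along the second. This proves (1).

\emph{Nondegeneracy.} The ratio $\omega_2/\omega_1=\Theta/2\pi$ is analytic and
homogeneous of degree zero, and it equals $1/2$ for $L=0$. Now fix $E$ and let
$L\uparrow\tau_c^{(\ell+1)/2}$. Then $\tau_\pm\to\tau_c$, and $\omega_1$ tends to
the frequency of the small oscillations of $\tau$, namely
$$
\sqrt{-2f''(\tau_c)}=\sqrt{2(\ell+1)}\;\tau_c^{(\ell-1)/2}\ .
$$
By \eqref{Theta}, $\omega_2$ is the time average of $L/\tau$, which tends to
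$\tau_c^{(\ell-1)/2}$. So the ratio tends to $1/\sqrt{2(\ell+1)}$, which is
different from $1/2$ because $\ell\geq2$. This proves (3). \qed

\section{Proof of Lemma \ref{packet}}\label{app.packet}

Put $g(x):=e^{-\|x\|^2/2}$. The unitary map which sends a function $f$ to
$\hbar^{-1/2}e^{\im\xi\cdot y/\hbar}f(y/\sqrt\hbar)$ takes $\sqrt\hbar\,g$ to
$g_\zeta$. It intertwines $\Op^w(p(\zeta+\sqrt\hbar X))$ with $\Op_\hbar(p)$,
where from now on $X=(x,\xi)$ denotes the running variable of $\R^4$. The
function $\Op^w(X^\gamma)g$ is $g$ times a polynomial of degree at most
$|\gamma|$, with the parity of $|\gamma|$. This gives the first claim.

It remains to show that $\|\Op^w(p_N)g\|_{L^2}\lesssim\hbar^N$, where
$$
p_N(X):=p(\zeta+\sqrt\hbar X)-\sum_{|\gamma|<2N}
\frac{\partial^\gamma p(\zeta)}{\gamma!}(\sqrt\hbar X)^\gamma\ .
$$
We claim that, with $n_0:=4N+2\ell$ and for all $\alpha,\beta$,
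\begin{equation}\label{pN}
|\partial_\xi^\alpha\partial_x^\beta p_N(X)|\lesssim\hbar^N\langle X\rangle^{n_0+M|\alpha|}\ .
\end{equation}
If $\sqrt\hbar\|X\|\leq\|\zeta\|/2$, this follows from Taylor's formula and
\eqref{vh}. In the opposite case $\hbar^{-1/2}\lesssim\|X\|$. By \eqref{HR} and
$m<\td$, on the whole of $\R^4$ one has
$$
|\partial_\xi^\alpha\partial_x^\beta p(X)|\lesssim
\hbar^{-\frac{|\beta|+\ell|\alpha|}{\ell+1}}\langle X\rangle^{2\ell}\ .
$$
Since $\frac1{\ell+1}\leq\frac12$ and $\frac\ell{\ell+1}-\frac12=\frac M2$, the
corresponding derivative of $p(\zeta+\sqrt\hbar X)$ is
$\lesssim\hbar^{-M|\alpha|/2}\langle X\rangle^{2\ell}\lesssim\langle X\rangle^{2\ell+M|\alpha|}$.
The derivatives of the Taylor polynomial are $\lesssim\langle X\rangle^{2N}$.
Multiplying by $1\lesssim\hbar^N\|X\|^{2N}$, we get \eqref{pN}.

In the oscillatory integral
$$
[\Op^w(p_N)g](x)=\frac1{4\pi^2}\iint e^{\im(x-x')\cdot\xi}\,
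p_N\Big(\frac{x+x'}2,\xi\Big)g(x')\,dx'd\xi
$$
we integrate by parts, first with
$\langle\xi\rangle^{-2n'}(1-\Delta_{x'})^{n'}$ and then with
$\langle x-x'\rangle^{-2n}(1-\Delta_\xi)^n$. Powers of $\langle x'\rangle$ are
absorbed by the Gaussian. So, by \eqref{pN}, the new integrand is bounded by a
constant times
$$
\hbar^N\,\langle x\rangle^{n_0+2nM-2n}\,\langle\xi\rangle^{n_0+2nM-2n'}\,e^{-\|x'\|^2/4}\ .
$$
Since $M<1$, we can choose $n$ so that the first exponent is at most $-2$, and
then $n'$ so that the second is at most $-3$. Hence
$|\Op^w(p_N)g|\lesssim\hbar^N\langle x\rangle^{-2}$, and \eqref{taylor}
follows. \qed

\end{document}
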